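\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\one_{\{#1\}}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptionA}{Assumption}
\renewcommand{\theassumptionA}{(A\arabic{assumptionA})}
\newtheorem{assumptionO}{Assumption}
\renewcommand{\theassumptionO}{(O)}
\newtheorem{assumptionH}{Assumption}
\renewcommand{\theassumptionH}{(H)}

\title{Harnack inequality and quasi-stationary distribution\\ for kinetic SDEs: a short proof by coupling}
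\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main results of Champagnat, Lelièvre, Ramil, Reygner and Villemonais on kinetic SDEs with measurable drift and Hölder continuous diffusion coefficient, killed outside a cylindrical domain. We first derive their Harnack inequality from a single coupling, driven by a linear feedback. No heat kernel bound, regularity theory, mollification or Harnack chain is used. We then obtain their theorem on existence, uniqueness and exponential attraction of the quasi-stationary distribution from a Duhamel formula and a maximum principle. Both results are proved under slightly weaker assumptions than the original ones.
\end{abstract}

\section{Introduction}

A molecular system in contact with a heat bath is commonly described by the Langevin process, in which the momenta $p_t$ are subject to a force, a friction and a white noise, while the positions $q_t$ integrate the momenta. After normalizing the masses, this is an instance of the kinetic SDE
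\begin{equation}\label{eq:sde}
\left\{\begin{aligned}
&\dd q_t=p_t\,\dd t,\\
&\dd p_t=F(q_t,p_t)\,\dd t+\sigma(q_t,p_t)\,\dd B_t,
\end{aligned}\right.
\end{equation}
for $X_t=(q_t,p_t)\in\R^{2d}$. The positions typically stay for a long time in some region $\mathcal O\subset\R^d$ before leaving it, and accelerated sampling algorithms exploit the local equilibrium which sets in meanwhile~\cite{LLLP}. Write $D=\mathcal O\times\R^d$ and $\tau_\partial=\inf\{t>0:X_t\notin D\}$. This equilibrium is a quasi-stationary distribution (QSD), that is, a probability measure $\nu$ on $D$ such that
\[
\PP_\nu(X_t\in A,\ t<\tau_\partial)=\nu(A)\,\PP_\nu(t<\tau_\partial)
\]
for all $t>0$ and all measurable $A\subset D$.

QSDs in such cylindrical domains were constructed by spectral methods in~\cite{LRR,GNW}; see~\cite{BCOV,Vil} for general criteria and~\cite{BGNW} for Lévy noise. Champagnat, Lelièvre, Ramil, Reygner and Villemonais~\cite{CLRRV} treated the case where $F$ is only measurable and $\sigma$ only Hölder continuous. They establish a Harnack inequality and feed it, together with a Lyapunov condition, into the criterion of~\cite{CV}. Their route to the Harnack inequality goes through mollification of the coefficients, the De Giorgi-type theorem of~\cite{GIMV}, Harnack chains, the heat kernel bounds of~\cite{CMPZ}, and a study of trajectories which hit the boundary tangentially.

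The purpose of this article is to prove both theorems of~\cite{CLRRV} without any of these tools. The main step is the following comparison, in which $x,y$ range over a compact set, $s$ is of order one, $h$ is small and $0\le g\le1$: if $g(X_h)$ has expectation of order one when $X$ starts from $x$, then $g(X_{s+h})$ has expectation at least $ch^k$ when $X$ starts from $y$. To see this, we steer the process from $y$ so that it catches up with a copy launched from $x$ at time $s$. The relative entropy cost of this steering is $O(1+\log(1/h))$. The Harnack inequality follows by applying the comparison at a point where a weighted solution is nearly maximal. For the QSD we need only the irreducibility which the comparison provides.

Section~\ref{sec:main} contains the statements and a discussion of earlier work. The Harnack inequality is proved in Section~\ref{sec:harnack}, and the theorem on the QSD in Section~\ref{sec:qsd}.

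\section{Main results}\label{sec:main}

\subsection{Harnack inequality}

We write $|\cdot|$ for the Euclidean norm of vectors and the Frobenius norm of matrices.

\begin{assumptionA}[Drift coefficient]\label{A1}
The function $F:\R^{2d}\to\R^d$ is measurable and locally bounded.
\end{assumptionA}

\begin{assumptionA}[Diffusion coefficient]\label{A2}
The function $\sigma:\R^{2d}\to\R^{d\times d}$ takes invertible values and is Hölder continuous, with some positive exponent, on each bounded set.
\end{assumptionA}

\begin{assumptionA}[Well-posedness]\label{A3}
From each $x\in\R^{2d}$, equation~\eqref{eq:sde} has a weak solution, defined for all times and unique in law. We denote this law by $\PP_x$. For $t>0$, the variable $X_t$ has a Lebesgue density under $\PP_x$, and $x\mapsto\E_x[f(X_t)]$ is continuous for every bounded measurable $f$ (strong Feller property).
\end{assumptionA}

\begin{assumptionO}[Domain]\label{O}
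The set $\mathcal O$ is nonempty, open and connected.
\end{assumptionO}

These conditions follow from those of~\cite{CLRRV}. There, the bounds on the coefficients are uniform in $p$, the set $\partial\mathcal O$ is Lebesgue negligible, and the density is continuous in $x$, which gives the strong Feller property by Scheffé's lemma. We denote the killed semigroup by
\[
P_tf(x)=\E_x\big[\ind{t<\tau_\partial}f(X_t)\big],\qquad t\ge0,\ x\in D.
\]

\begin{theorem}[Harnack inequality]\label{thm:harnack}
Suppose that \ref{A1}--\ref{A3} and \ref{O} hold. Given a compact set $K\subset D$ and $t_0,T>0$, there is a constant $C$ such that, for every measurable $A\subset D$ and every $t\ge t_0$,
\[
\sup_{x\in K}P_t\one_A(x)\le C\inf_{x\in K}P_{t+T}\one_A(x).
\]
\end{theorem}

\begin{corollary}[Irreducibility]\label{cor:irr}
Under the same assumptions, $\inf_KP_t\one_A>0$ whenever $t>0$, $K\subset D$ is compact and $A\subset D$ is measurable with nonempty interior.
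\end{corollary}

\subsection{Lyapunov condition and QSD}

Let $\mathcal L=p\cdot\nabla_q+F\cdot\nabla_p+\frac12\sigma\sigma^T:\nabla_p^2$ be the generator of~\eqref{eq:sde}.

\begin{assumptionH}[Lyapunov function]\label{H}
To each $\lambda>0$ correspond a function $\phi_\lambda:D\to[1,\infty)$, of class $\mathcal C^1$ in $q$ and $\mathcal C^2$ in $p$, a bounded measurable set $D_\lambda\subset D$ and a constant $c_\lambda>0$ such that
\[
\mathcal L\phi_\lambda\le-\lambda\phi_\lambda+c_\lambda\one_{D_\lambda}\qquad\text{on }D.
\]
\end{assumptionH}

In~\cite{CLRRV} it is also required that $D_\lambda$ be closed in $D$ and that $\phi_\lambda$ be bounded on it. Given $\lambda_0\ge0$, call a pair of real numbers $(\lambda,p)$ \emph{admissible} if $p>1$ and $\lambda/p>\lambda_0$. Let $\mathcal M_{\lambda_0}$ be the set of probability measures $\nu$ on $D$ such that $\nu(\phi_\lambda^{1/p})<\infty$ for some admissible pair.

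\begin{theorem}[QSD]\label{thm:qsd}
Suppose that \ref{A1}--\ref{A3}, \ref{O} and \ref{H} hold. Then there exist $\lambda_0\ge0$, a QSD $\mu$ and a function $\varphi:D\to(0,\infty)$ with the following properties. For every admissible pair $(\lambda,p)$, we have $\mu(\phi_\lambda^{1/p})<\infty$, and there are $C,\beta>0$ such that
\begin{equation}\label{eq:gap}
\big|\e^{\lambda_0t}P_tf(x)-\varphi(x)\mu(f)\big|\le C\e^{-\beta t}\phi_\lambda^{1/p}(x)
\end{equation}
for all $t\ge0$, $x\in D$ and measurable $f$ with $|f|\le\phi_\lambda^{1/p}$. Moreover, $\mu$ is the only QSD in $\mathcal M_{\lambda_0}$.
\end{theorem}

The examples in~\cite[Section~2.3]{CLRRV} consist in checking the Lyapunov condition, so Theorem~\ref{thm:qsd} applies to them unchanged.

\subsection{Earlier work and tools}

Harnack inequalities for kinetic operators in nondivergence form were proved in~\cite{DP} for Hölder coefficients, using Schauder theory and the fundamental solution, and in~\cite{AT} for continuous coefficients, using potential estimates and a growth lemma. The case of measurable coefficients was settled in 2026, by a kinetic Aleksandrov--Krylov estimate and a covering argument; see~\cite{HZ} and~\cite{LMMNSZ}. These results are local and concern sufficiently regular solutions of the PDE, so that Theorem~\ref{thm:harnack} would still require an approximation step and a chaining step. Our argument works directly with $P_t$ on an arbitrary compact set. On the other hand, it does use the Hölder continuity of $\sigma$, and we make no claim of scale invariance for the constant.

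Coupling by change of measure is due to Arnaudon, Thalmaier and Wang~\cite{ATW}. A feedback which blows up at the final time was used for multiplicative noise in~\cite{Wang}, kinetic equations were treated in~\cite{GW}, and related couplings for Hölder coefficients appear in~\cite{KuSc}. The Harnack inequalities of~\cite{ATW,Wang,GW} involve a power or a logarithm of the test function, unlike Theorem~\ref{thm:harnack}. The weighted maximum in Section~\ref{ss:max} is a classical device of Landis and Krylov--Safonov~\cite{Landis,KrSa}. Closest in spirit is~\cite{LPS}, where a Harnack inequality is deduced from an oscillation estimate, obtained by coupling, and a polynomial estimate on small balls. What we add is Proposition~\ref{prop:comp}, in which one coupling replaces both estimates as well as the chaining.

Section~\ref{sec:qsd} follows the known strategy of quasi-compactness and Perron--Frobenius theory~\cite{GNW,BCOV,Vil}, with a splitting of the semigroup of the kind used in~\cite{FGM}. We give a direct proof and use none of the criteria in these references.

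\begin{remark}
The theorem of~\cite{GIMV} concerns operators in divergence form. Writing $\mathcal L$ in that form produces a drift involving $\nabla_p(\sigma\sigma^T)$, which need not stay bounded when a Hölder coefficient is mollified. The uniformity of the Harnack constant used in~\cite[Section~3.3]{CLRRV} therefore calls for an additional argument when $\sigma$ depends on $p$. This question does not arise below.
\end{remark}

Besides basic stochastic calculus and functional analysis, we use three classical facts.
\begin{itemize}
\item[(C1)] An SDE whose coefficients are measurable in time, continuous in space, and of linear growth uniformly in time has a weak solution (Skorokhod's theorem, see~\cite{HS}).
\item[(C2)] Under \ref{A1}--\ref{A3}, the family $(\PP_x)$ is measurable and strong Markov. If a process $Y$ solves~\eqref{eq:sde} from $y$ up to a bounded stopping time $\zeta$ and is continued after $\zeta$ according to $\PP_{Y_\zeta}$, the resulting process has law $\PP_y$ (see~\cite[Chapters~6 and~10]{SV} or~\cite[Chapter~4]{EK}).
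\item[(C3)] If $P,\widetilde P$ are bounded operators on a complex Banach space and $P-\widetilde P$ is compact, then every spectral value $z$ of $P$ with $|z|>\|\widetilde P\|$ is isolated, is a pole of the resolvent, and is an eigenvalue of finite algebraic multiplicity (see~\cite[Sections~III.6 and~IV.5]{Kato}).
\end{itemize}

\section{Proof of Theorem~\ref{thm:harnack} and Corollary~\ref{cor:irr}}\label{sec:harnack}

In this section we assume \ref{A1}--\ref{A3} and \ref{O}. After two routine lemmas in Section~\ref{ss:prelim}, we study the feedback in Section~\ref{ss:feedback} and prove the comparison in Section~\ref{ss:comp}. The proof is completed in Section~\ref{ss:max}.

\subsection{Preliminaries}\label{ss:prelim}

For $a>0$, let $\zeta_a=\inf\{t\ge0:|X_t-X_0|\ge a\}$.

\begin{lemma}[Short times and continuity]\label{lem:short}
For each compact set $K$ there is $C$ such that
\begin{equation}\label{eq:exit}
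\PP_x(\zeta_a\le h)\le C\sqrt h/a,\qquad x\in K,\quad a,h\in(0,1].
\end{equation}
Moreover, $P_tf$ is continuous on $D$ for $t>0$ and $f$ bounded and measurable.
\end{lemma}

\begin{proof}
The coefficients are bounded up to time $\zeta_1$, so $a\,\PP_x(\zeta_a\le h)\le\E_x|X_{h\wedge\zeta_a}-x|\le C\sqrt h$. Next, for $0<h<t$, the function $x\mapsto\E_x[(\one_DP_{t-h}f)(X_h)]$ is continuous by \ref{A3}. It differs from $P_tf(x)$ by at most $\|f\|_\infty\PP_x(\tau_\partial\le h)$, which by~\eqref{eq:exit} tends to $0$ with $h$, locally uniformly on $D$.
\end{proof}

\begin{lemma}[Change of drift]\label{lem:girsanov}
On a filtered space with probability $\Q$ and Brownian motion $B$, let $Y=(q,p)$ be a continuous adapted process with $Y_0=y$, and let $\zeta$ be a bounded stopping time. Suppose that on $[0,\zeta]$ the process $Y$ stays in a fixed compact set and satisfies $\dd q=p\,\dd t$, $\dd p=b_t\,\dd t+\sigma(Y_t)\,\dd B_t$, with $b$ bounded and progressively measurable. Put
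\[
\theta_t=\sigma(Y_t)^{-1}\big(F(Y_t)-b_t\big),\qquad
Z=\exp\Big(\int_0^\zeta\theta_t\cdot\dd B_t-\frac12\int_0^\zeta|\theta_t|^2\,\dd t\Big).
\]
Then $Z\Q$ is a probability measure under which, on an extension of the space, $Y$ coincides on $[0,\zeta]$ with a process of law $\PP_y$.
\end{lemma}

\begin{proof}
Since $\theta$ is bounded on $[0,\zeta]$, Girsanov's theorem shows that $Y$ solves~\eqref{eq:sde} up to time $\zeta$ under $Z\Q$. We conclude by (C2).
\end{proof}

Expectations under $\Q$ will be written $\E$, without subscript.

\subsection{A linear feedback}\label{ss:feedback}

\begin{lemma}[Tracking]\label{lem:track}
Let $S,\varepsilon>0$ and $0<\delta\le1/8$, set $r_t=\delta(S-t)+\varepsilon$, and assume $r_0\le1$. Let $G$ be a progressively measurable matrix process with $|G|^2\le\Lambda$. Suppose that $\Delta=(\xi,\eta)$ satisfies $\Delta_0=0$ and, on $[0,S]$,
\begin{equation}\label{eq:feedback}
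\dd\xi_t=\eta_t\,\dd t,\qquad \dd\eta_t=v_t\,\dd t+G_t\,\dd B_t,\qquad\text{where}\quad v_t=-\frac{\xi_t}{r_t^2}-\frac{2\eta_t}{r_t}.
\end{equation}
Then, for all $t\le S$ and $\kappa>0$,
\begin{gather}
\E|\Delta_t|^2\le6\Lambda r_t,\qquad
\E\int_0^S|v_t|^2\,\dd t\le10\int_0^S\frac{\E|G_t|^2}{r_t}\,\dd t,\label{eq:track1}\\
\Q\Big(\sup_{[0,S]}|\Delta|\ge\kappa\Big)\le\frac{81\Lambda^2Sr_0}{\kappa^4}.\label{eq:track2}
\end{gather}
\end{lemma}

\begin{proof}
The equation is linear with bounded coefficients, so all moments are finite and the stochastic integrals below are martingales. Put $z=\xi/r$, $w=\eta+z$ and $N=|z|^2+|w|^2$. Then $|\Delta|^2\le3N$ and $|v|^2=|2w-z|^2/r^2\le5N/r^2$. Since $r'=-\delta$,
\[
\dd z=\frac{w-(1-\delta)z}{r}\,\dd t,\qquad \dd w=\frac{\delta z-w}{r}\,\dd t+G\,\dd B.
\]
Itô's formula and the bound $2z\cdot w\le N$ give
\begin{equation}\label{eq:N}
\dd N\le\Big(-(1-3\delta)\frac Nr+|G|^2\Big)\dd t+2w\cdot G\,\dd B .
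\end{equation}
As $1-4\delta\ge1/2$, the function $m(t)=\E N_t/r_t$ satisfies $m(0)=0$ and $m'\le(\E|G|^2-m/2)/r$. Hence $m\le2\Lambda$ and $\int_0^Sm/r\le2\int_0^S\E|G|^2/r$, which yields~\eqref{eq:track1}.

By~\eqref{eq:N} and $\dd\langle N\rangle\le4\Lambda N\,\dd t$, the drift of $N^2$ is at most $-N^2/r+6\Lambda N\le9\Lambda^2r_0$. Thus $N_t^2+9\Lambda^2r_0(S-t)$ is a nonnegative supermartingale. The maximal inequality at level $\kappa^4/9$ gives~\eqref{eq:track2}.
\end{proof}

\subsection{Comparison between two starting points}\label{ss:comp}

\begin{proposition}[Comparison]\label{prop:comp}
Let $K\subset D$ be compact and $0<s_0<s_1$. There are $\kappa,c,k>0$ such that, for all $x,y\in K$, $s\in[s_0,s_1]$, $h\in(0,1]$ and all continuous $g:D\to[0,1]$,
\begin{equation}\label{eq:comp}
\E_x\big[\ind{h<\zeta_\kappa}\,g(X_h)\big]\ge\frac1{16}
\qquad\Longrightarrow\qquad P_{s+h}g(y)\ge c\,h^k .
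\end{equation}
\end{proposition}

\begin{proof}
All constants may depend on $F,\sigma,\mathcal O,K,s_0,s_1$, but not on $x,y,s,h,g$, nor on the parameter $\varepsilon$ introduced below.

\medskip\noindent\emph{Step 1: a path from $y$ to $x$.}
There is a smooth curve $\bar q:[0,s]\to\mathcal O$ such that $(\bar q,\bar q')$ equals $y$ at time $0$ and $x$ at time $s$. Indeed, join the two positions in $\mathcal O$ by a smooth curve which is constant near its ends, and add near each end a uniformly small bump with the required derivative. For $(\tilde x,\tilde y,\tilde s)$ close to $(x,y,s)$, one can use $t\mapsto\bar q(ts/\tilde s)$, corrected by a small cubic polynomial to fit the boundary values. By compactness of $K\times K\times[s_0,s_1]$, we may therefore assume that $|\bar q''|\le C$ and that $(\bar q,\bar q')$ stays in a fixed compact set $K'\subset D$.

Choose $\kappa>0$ so that $U=\{\dist(\cdot,K')<2\kappa\}$ has its closure in $D$. Multiplying $\sigma$ by a smooth cutoff, we obtain a bounded function $\tilde\sigma$, equal to $\sigma$ on $\overline U$ and globally Hölder continuous with some exponent $\alpha\in(0,1]$.

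\medskip\noindent\emph{Step 2: the coupling.}
Let $S=s+h$ and $r_t=\delta(S-t)+\varepsilon$, where $0<\varepsilon\le\delta\le\min\{1/8,1/(s_1+2)\}$ will be chosen in Step~4. Note that $r_0\le\delta(s_1+2)\le1$. By (C1), on some space with probability $\Q$ there are processes $R=(q^R,p^R)$ and $Y=(q^Y,p^Y)$, both started from $y$, which solve on $[0,S]$
\begin{align*}
\dd q^R&=p^R\,\dd t,&\dd p^R&=\ind{t<s}\,\bar q''(t)\,\dd t+\ind{t\ge s}\,\tilde\sigma(R_t)\,\dd B_t,\\
\dd q^Y&=p^Y\,\dd t,&\dd p^Y&=\big(\ind{t<s}\,\bar q''(t)+v_t\big)\,\dd t+\tilde\sigma(Y_t)\,\dd B_t,
\end{align*}
where $v$ is the feedback~\eqref{eq:feedback} for $\Delta=Y-R$. Thus $R$ follows the path of Step~1, reaches $x$ at time $s$, and diffuses afterwards.

Lemma~\ref{lem:track} applies with $G_t=\tilde\sigma(Y_t)-\ind{t\ge s}\tilde\sigma(R_t)$ and $\Lambda=4\sup|\tilde\sigma|^2$. For $t\ge s$, the first bound in~\eqref{eq:track1} and Jensen's inequality give $\E|G_t|^2\le C\,\E|\Delta_t|^{2\alpha}\le Cr_t^\alpha$. The second bound in~\eqref{eq:track1} then gives
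\begin{equation}\label{eq:cost}
\E\int_0^S|v_t|^2\,\dd t\le C\int_0^s\frac{\dd t}{r_t}+C\int_s^Sr_t^{\alpha-1}\,\dd t
\le\frac C\delta\Big(\log\frac Sh+\frac1\alpha\Big).
\end{equation}

\medskip\noindent\emph{Step 3: a lower bound for $g(R_S)$.}
Assume the left-hand side of~\eqref{eq:comp}, and let $\Omega_R=\{\sup_{[s,S]}|R-x|<\kappa\}$. Apply Lemma~\ref{lem:girsanov}, with $b=0$, to $R_{s+\cdot}$ stopped at time $h$ or when it reaches distance $\kappa$ from $x$. The corresponding $\theta$ is bounded by a constant, so the density $Z_R$ satisfies $\E Z_R^2\le C$. By the Cauchy--Schwarz inequality and $g^2\le g$,
\[
\frac1{16}\le\E\big[Z_R\one_{\Omega_R}g(R_S)\big]\le C\,\E\big[\one_{\Omega_R}g(R_S)\big]^{1/2}.
\]
Hence $\E[\one_{\Omega_R}g(R_S)]\ge4c_0$, for a constant $c_0>0$ which does not depend on $\delta$.

\medskip\noindent\emph{Step 4: a lower bound for $g(Y_S)$.}
Let $\Omega_0=\Omega_R\cap\{\sup_{[0,S]}|\Delta|<\kappa\}$. On this event, $R$ and $Y$ stay in $U$. By~\eqref{eq:track2}, we can fix the constant $\delta$ so that $\Q(\Omega_R\setminus\Omega_0)\le c_0$. Since $g$ is uniformly continuous on $\overline U$ and $\E|\Delta_S|^2\le6\Lambda\varepsilon$, we can then choose $\varepsilon$, depending on $g$, so that $\E[\one_{\Omega_0}|g(Y_S)-g(R_S)|]\le c_0$. It follows that
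\begin{equation}\label{eq:gY}
\E\big[\one_{\Omega_0}g(Y_S)\big]\ge2c_0.
\end{equation}

\medskip\noindent\emph{Step 5: removing the feedback.}
Apply Lemma~\ref{lem:girsanov} to $Y$, with $\zeta$ the minimum of $S$ and the exit time of $(R,Y)$ from $U\times U$. The drift is bounded on $[0,\zeta]$ because $r\ge\varepsilon$. On $\Omega_0$ we have $\zeta=S$ and $Y$ stays in $D$, so
\[
P_Sg(y)\ge\E\big[Z\one_{\Omega_0}g(Y_S)\big].
\]
Here $|\theta|\le C(1+|v|)$, so~\eqref{eq:cost} gives $H:=\E\int_0^\zeta|\theta|^2\,\dd t\le C(1+\log(1/h))$. Since $\E|\log Z|\le\sqrt H+H/2\le1+H$, Markov's inequality shows that $Z\ge\e^{-(1+H)/c_0}$ outside an event of probability at most $c_0$. Together with~\eqref{eq:gY}, this yields
\[
P_Sg(y)\ge c_0\,\e^{-(1+H)/c_0}\ge c\,h^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irr}]
Take a continuous $g$ with $0\le g\le\one_A$ which equals $1$ near some point $x$. Apply Proposition~\ref{prop:comp} to $K\cup\{x\}$ and $[s_0,s_1]=[t/2,t]$. By~\eqref{eq:exit}, the hypothesis of~\eqref{eq:comp} holds for small $h$. The conclusion with $s=t-h$ gives $\inf_KP_t\one_A\ge ch^k$.
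\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:harnack}}\label{ss:max}

Let $f:D\to[0,1]$ be measurable and put $u(t,x)=P_tf(x)$. It suffices to prove that
\begin{equation}\label{eq:goal}
\sup_Ku(t_0,\cdot)\le C\inf_Ku(t_0+T,\cdot)
\end{equation}
with $C$ independent of $f$, since one can then take $f=P_{t-t_0}\one_A$.

Fix $0<\rho\le\min\{1,t_0\}$ such that $K_\rho=\{\dist(\cdot,K)\le\rho\}\subset D$. Let $\kappa,c,k$ be given by Proposition~\ref{prop:comp} for $K_\rho$ and $[s_0,s_1]=[T,T+1]$, and let $n=\max\{2,2k,1/\kappa\}$. Define
\[
\omega(t,x)=\rho-(t_0-t)-\dist(x,K),\qquad
\Sigma=\{(t,x):t\le t_0,\ \omega(t,x)>0\},\qquad M=\sup_\Sigma\omega^nu.
\]
Then $\Sigma\subset(t_0-\rho,t_0]\times K_\rho$ and $\rho^n\sup_Ku(t_0,\cdot)\le M\le1$. We may assume $M>0$. Choose $(t,x)\in\Sigma$ such that $\omega_*=\omega(t,x)$ and $u_*=u(t,x)$ satisfy $\omega_*^nu_*\ge M/2$, and put $a=\omega_*/(2n)\le\kappa$.

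If $t-a\le t'\le t$ and $|x'-x|\le a$, then $\omega(t',x')\ge(1-1/n)\omega_*$. Thus $(t',x')\in\Sigma$ and, since $(1-1/n)^n\ge1/4$,
\begin{equation}\label{eq:eight}
u(t',x')\le4M/\omega_*^n\le8u_*.
\end{equation}
By~\eqref{eq:exit}, there is a constant $c_1\in(0,1]$, depending only on $K_\rho$ and the coefficients, such that $h=c_1a^2\le a$ satisfies $\PP_x(\zeta_a\le h)\le1/16$. As $t-h>0$, the function
\[
g=\min\Big\{1,\frac{u(t-h,\cdot)}{8u_*}\Big\}
\]
is continuous by Lemma~\ref{lem:short}. The strong Markov property at $h\wedge\zeta_a$ and~\eqref{eq:eight} give
\[
u_*=\E_x\big[u(t-h\wedge\zeta_a,X_{h\wedge\zeta_a})\big]\le8u_*\,\E_x\big[\ind{h<\zeta_a}g(X_h)\big]+\frac{u_*}2 .
\]
So the hypothesis of~\eqref{eq:comp} holds. Taking $s=t_0+T-t$, we obtain for every $y\in K$
\[
u(t_0+T,y)=P_{s+h}\big[u(t-h,\cdot)\big](y)\ge8u_*\,c\,h^k=c'u_*\omega_*^{2k}\ge c'u_*\omega_*^n\ge\frac{c'M}2,
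\]
where $c'=8c\,(c_1/4n^2)^k$. This proves~\eqref{eq:goal}.\qed

\section{Proof of Theorem~\ref{thm:qsd}}\label{sec:qsd}

We now assume \ref{H} as well. From Section~\ref{sec:harnack} we use only Lemma~\ref{lem:short} and Corollary~\ref{cor:irr}. Fix $x_0\in D$ and define $\lambda_0$ by
\begin{equation}\label{eq:lambda0}
\e^{-\lambda_0}=\limsup_{n\to\infty}\big(P_n1(x_0)\big)^{1/n}.
\end{equation}
If $A\subset D$ is a closed ball centered at $x_0$, Corollary~\ref{cor:irr} gives $P_1\one_A\ge c\one_A$ for some $c>0$. Hence $0\le\lambda_0<\infty$.

Fix an admissible pair $(\lambda,p)$ and put $W=\phi_\lambda^{1/p}$. Let $\mathcal E$ be the Banach space of measurable functions $f:D\to\mathbb C$ for which $\|f\|=\sup_D|f|/W$ is finite. We show in Section~\ref{ss:split} that $P_1$ is a compact perturbation of an operator of norm at most $\e^{-\lambda/p}$ on $\mathcal E$. In Section~\ref{ss:spec} we identify its peripheral spectrum, and we conclude in Section~\ref{ss:concl}.

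\subsection{Splitting of the semigroup}\label{ss:split}

Let us add a killing at rate $c_\lambda$ in $D_\lambda$:
\[
\widetilde P_tf(x)=\E_x\big[\ind{t<\tau_\partial}\e^{-I_t}f(X_t)\big],\qquad I_t=c_\lambda\int_0^t\one_{D_\lambda}(X_s)\,\dd s .
\]
Since $\phi_\lambda\ge1$, Assumption~\ref{H} gives $\mathcal L\phi_\lambda\le(-\lambda+c_\lambda\one_{D_\lambda})\phi_\lambda$. Apply Itô's formula to $\e^{\lambda t-I_t}\phi_\lambda(X_t)$ up to the exit from a compact subset of $D$, and let this subset increase to $D$. We get $\widetilde P_t\phi_\lambda\le\e^{-\lambda t}\phi_\lambda$, and hence $P_t\phi_\lambda\le\e^{c_\lambda t}\phi_\lambda$. By Jensen's inequality,
\begin{equation}\label{eq:norms}
\|\widetilde P_t\|\le\e^{-\lambda t/p},\qquad\|P_t\|\le\e^{c_\lambda t}.
\end{equation}
Moreover, $P_t(W\ind{W>n})\le n^{1-p}\e^{c_\lambda t}\phi_\lambda$ tends to $0$ locally uniformly as $n\to\infty$. By Lemma~\ref{lem:short}, $P_tf$ is therefore continuous for all $f\in\mathcal E$ and $t>0$.

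\begin{lemma}[Compactness]\label{lem:compact}
If $(f_n)$ is bounded in $\mathcal E$ and $f_n/W\to0$ weakly-$*$ in $L^\infty(D,\dd x)$, then $\|(P_1-\widetilde P_1)f_n\|\to0$. In particular, $P_1-\widetilde P_1$ is compact on $\mathcal E$.
\end{lemma}

\begin{proof}
The identity $1-\e^{-I_1}=\int_0^1\e^{-I_s}\,\dd I_s$ and the Markov property give, pointwise,
\[
(P_1-\widetilde P_1)f=c_\lambda\int_0^1\widetilde P_s\big(\one_{D_\lambda}P_{1-s}f\big)\,\dd s .
\]
By~\eqref{eq:norms} and dominated convergence, it is enough to show that $\|\one_{D_\lambda}P_{2t}f_n\|\to0$ for each $t>0$.

The measure $P_t(x,\cdot)$ has a density and integrates $W$, so $P_tf_n\to0$ pointwise. Hence the functions $g_n=\sup_{j\ge n}|P_tf_j|/W$ are uniformly bounded and decrease to $0$. Extend them by $0$ outside $D$. Hölder's inequality, with $p'=p/(p-1)$, gives
\[
|P_{2t}f_n(x)|\le P_t(Wg_n)(x)\le\e^{c_\lambda t}\,W(x)\,\E_x\big[g_n(X_t)^{p'}\big]^{1/p'}.
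\]
The last expectation decreases to $0$, and it is continuous in $x\in\R^{2d}$ by \ref{A3}. By Dini's theorem, it converges uniformly on the closure of $D_\lambda$ in $\R^{2d}$, which is compact. This proves the first claim. The second follows because bounded sequences in $L^\infty(D,\dd x)$ have weakly-$*$ convergent subsequences.
\end{proof}

\subsection{The peripheral spectrum}\label{ss:spec}

Write $P=P_1$ and let $r$ be its spectral radius on $\mathcal E$. By~\eqref{eq:lambda0}, admissibility and~\eqref{eq:norms},
\[
r\ge\e^{-\lambda_0}>\e^{-\lambda/p}\ge\|\widetilde P_1\|,
\]
so (C3) applies on and near the circle $|z|=r$.

We recall the usual construction of a positive eigenfunction. For $|z|>r$, the Neumann series gives $|(z-P)^{-1}f|\le(|z|-P)^{-1}|f|$. The resolvent is unbounded near some point of the circle, hence also near $r$. Thus $r$ is a pole, say of order $j$. The operator $\Pi=\lim_{z\downarrow r}(z-r)^j(z-P)^{-1}$ is nonzero and positive, and $P\Pi=r\Pi$. So $\psi=\Pi W$ is nonnegative, nonzero, and satisfies $P\psi=r\psi$. It is therefore continuous, and it is everywhere positive by Corollary~\ref{cor:irr}.

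\begin{lemma}[Maximum principle]\label{lem:max}
If $g\in\mathcal E$ is real and continuous, and $Pg\ge rg$, then $g$ is a multiple of $\psi$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:compact} to $f_n=W\one_{D\setminus K_n}$, where the compact sets $K_n$ increase to $D$. Since $\|\widetilde P_1\|<r$, we find a nonempty compact set $K\subset D$ and $r'<r$ such that $P(W\one_{D\setminus K})\le r'W$. Subtracting $(\max_Kg/\psi)\,\psi$ from $g$, we may assume that $g\le0$ on $K$, with equality at some $x_1\in K$. Then
\[
rg_+\le Pg_+\le\|g_+\|\,P(W\one_{D\setminus K})\le r'\|g_+\|\,W,
\]
so $g\le0$ on $D$. Since $Pg(x_1)\ge rg(x_1)=0$, Corollary~\ref{cor:irr} and continuity force $g=0$.
\end{proof}

Suppose that $Pf=zf$ with $|z|=r$ and $f\ne0$. Then $f$ is continuous and $P|f|\ge|Pf|=r|f|$, so $|f|$ is a positive multiple of $\psi$. Consequently $P|f|(x_0)=|Pf(x_0)|$, which means that $f/|f|$ is constant almost everywhere for $P(x_0,\cdot)$. This measure has full support by Corollary~\ref{cor:irr}. Hence $f$ is a multiple of $\psi$ and $z=r$.

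Suppose next that $Pg-rg=\psi$ for some $g\in\mathcal E$, which we may take real. Then $g=(Pg-\psi)/r$ is continuous, so it is a multiple of $\psi$ by Lemma~\ref{lem:max}. This gives $\psi=0$, a contradiction.

Thus $r$ is an algebraically simple eigenvalue and, by (C3), the rest of the spectrum lies in a disc of smaller radius. Writing the spectral projection as $f\mapsto\ell(f)\psi$, we obtain $C,\beta>0$ such that
\begin{equation}\label{eq:discrete}
\|r^{-n}P_nf-\ell(f)\psi\|\le C\e^{-\beta n}\|f\|,\qquad f\in\mathcal E,\ n\ge0.
\end{equation}

\subsection{Conclusion of the proof of Theorem~\ref{thm:qsd}}\label{ss:concl}

By~\eqref{eq:discrete}, $\ell$ is the limit of the positive measures $r^{-n}P_n(x_0,\cdot)/\psi(x_0)$, uniformly on the unit ball of $\mathcal E$. It is therefore a positive measure which integrates $W$, and it is nonzero because $\ell(\psi)=1$. Set $\mu=\ell/\ell(1)$ and $\varphi=\ell(1)\psi$. Taking $f=1$ in~\eqref{eq:discrete} and comparing with~\eqref{eq:lambda0} shows that $r=\e^{-\lambda_0}$. So $\varphi\,\mu(f)=\lim_n\e^{\lambda_0n}P_nf$ for bounded $f$, and neither $\varphi$ nor $\mu$ depends on the admissible pair.

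Since $P_s$ commutes with $P$ and $r$ is simple, $P_s\varphi=\chi(s)\varphi$ for some $\chi(s)>0$. The function $\chi$ is multiplicative, it is locally bounded by~\eqref{eq:norms}, and $\chi(1)=\e^{-\lambda_0}$. Hence $\chi(s)=\e^{-\lambda_0s}$. For $t=n+s$ with $s\in[0,1)$, we thus have
\[
\e^{\lambda_0t}P_tf-\varphi\,\mu(f)=\e^{\lambda_0s}P_s\big(\e^{\lambda_0n}P_nf-\varphi\,\mu(f)\big),
\]
and~\eqref{eq:gap} follows from~\eqref{eq:discrete} and~\eqref{eq:norms}.

Applying~\eqref{eq:gap} to $f$ and to a multiple of $P_sf$ gives $\mu(P_sf)=\e^{-\lambda_0s}\mu(f)$, so $\mu$ is a QSD. Finally, let $\nu\in\mathcal M_{\lambda_0}$ be a QSD, and integrate~\eqref{eq:gap} against $\nu$ for an admissible pair such that $\nu(\phi_\lambda^{1/p})<\infty$. For every measurable $A\subset D$,
\[
\nu(\varphi)\mu(A)=\lim_{t\to\infty}\e^{\lambda_0t}\nu(P_t\one_A)=\nu(A)\lim_{t\to\infty}\e^{\lambda_0t}\nu(P_t1)=\nu(A)\nu(\varphi).
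\]
Since $0<\nu(\varphi)<\infty$, we conclude that $\nu=\mu$.\qed

\end{document}
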